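\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H\arabic{assumption}}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nn}{\mathsf N}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{Fast Rates for Multinomial Matrix Completion\\ under Arbitrary Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
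An $m_1\times m_2$ matrix of rank $r$ is to be estimated from about $n$ binary or categorical observations of its entries. Known polynomial-time estimators reach the minimax rate $r(m_1+m_2)/n$ when the sampling scheme is close to uniform or has some other special structure. For a general scheme, the best guarantee is the square root of this rate. We show that every condition on the sampling probabilities can be dropped if the latent factors carry some independent variation on which the sampling does not depend. If this variation has relative size $\sigma$, our estimator has prediction risk of order $r(m_1+m_2)/(\sigma^2n)$. The sampling probabilities are unknown. They may equal zero or one, and may depend arbitrarily on the remaining part of the factors. The bound holds for all ranks and sample sizes, with no logarithmic factor and no condition number. For fixed $\sigma$, a lower bound of the same order holds for every scheme with balanced marginals. The estimator runs in polynomial time, adapts to $r$ and $\sigma$, and keeps the square-root rate for every bounded matrix of rank $r$. It rests on a new data-dependent norm, which we analyze with instrumental variables and a Grothendieck-type inequality for Gaussian widths.
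\end{abstract}

\noindent\textbf{Keywords:} low rank matrix estimation; one-bit matrix completion; non-uniform sampling; smoothed analysis.

\section{Introduction}

Ratings, votes and survey answers can be arranged in a large table of which only a small part is seen. A standard model takes the law of each answer to be a known function of one entry of a low rank matrix. Davenport, Plan, van den Berg and Wootters \cite{DPBW} introduced this model for binary answers. With $d=m_1+m_2$, they obtained the rate $\sqrt{rd/n}$ under uniform sampling. Klopp, Lafond, Moulines and Salmon \cite{KLMS} treated finite alphabets. They showed that nuclear norm penalization attains the faster rate $rd\log(d)/n$ without knowledge of the rank.

One aim of \cite{KLMS} was to move away from uniform sampling, which describes applications poorly. Their result still requires every entry to be sampled with probability at least a fixed fraction of the uniform one, and no row or column to be sampled too often. Conditions of this type are usual for fast rates \cite{NW,K14,Laf}, including the later bounds that remove the logarithm \cite{K15,LW}. They can fail badly in practice. A recommender system never shows most items to a given user, and it chooses the items it does show according to what it knows of that user's tastes.

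Two kinds of results go beyond these conditions. The first kind allows any sampling distribution and measures the error under that distribution. Estimators based on the max-norm or on a weighted nuclear norm then have risk $\sqrt{rd/n}$ \cite{SS,FSSS,CZ}. Counting arguments give distribution-free guarantees under a rank constraint \cite{SAJ}, but the resulting optimization problem is hard \cite{GG,HMRW}.

The second kind replaces near-uniformity by another structural condition. Examples are a common lower bound on the probabilities \cite{CG}, a pattern spectrally close to a rank one matrix \cite{FNPPW}, fully observed anchor blocks \cite{ADSS}, and a low rank logistic model for the missingness \cite{CNXZ}. To our knowledge, no polynomial-time estimator was known to improve on $\sqrt{rd/n}$ for noisy observations and a general scheme, even when the factors are i.i.d.

In this paper we obtain the rate $rd/n$ for \emph{every} array of sampling probabilities. We assume instead that each row factor and each column factor has an idiosyncratic part that does not influence the sampling. This is a smoothed analysis in the sense of Spielman and Teng \cite{ST}: an adversary chooses the factors and the sampling scheme together, and the factors are then randomly perturbed.

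The method is based on the following observation. Suppose that $X_{ij}=\langle u_i,v_j\rangle$, and put $h_j=\Cov(v_j)^{-1}(v_j-\E v_j)$. Then $\E[X_{ij}h_j\mid u_i]=u_i$ for every $j$. Hence, \emph{whichever} set $S_i$ of entries is seen in row $i$,
\begin{equation}\label{eq:idea}
u_i\approx\frac1{|S_i|}\sum_{j\in S_i}X_{ij}h_j .
\end{equation}
The vectors $h_j$ act as instrumental variables. They are unknown, and we do not try to identify them. Given a pilot estimate of $X$, the mere existence of vectors $h_j$ satisfying \eqref{eq:idea} is a semidefinite constraint on the Gram matrix of the factors. We prove that this constraint and its analogue for the columns shrink the Gaussian width of the max-norm ball so much that the usual slow-rate argument gives the fast rate.

Several ingredients have precedents. Writing a user's factor as a sum of item vectors is the device behind the NSVD and Asymmetric-SVD heuristics \cite{Pat,Kor}. Nuclear norms weighted by kernels on rows and columns were studied in \cite{ABEV,RYRD}, with kernels supplied as side information. Our width bound uses the sine expansion from Krivine's proof of Grothendieck's inequality \cite{Kri}.

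Section~\ref{sec:bit} defines the estimator and gives the upper bounds for binary data. Section~\ref{sec:low} contains the lower bound. Sections~\ref{sec:multi} and~\ref{sec:real} treat finite alphabets, approximately low rank parameters and real-valued data. Computation is discussed in Section~\ref{sec:impl}, and the proofs are in Section~\ref{sec:proofs}.

\subsection*{Notations}

We write $[m]=\{1,\dots,m\}$, $d=m_1+m_2$ and $T=\lceil\log_2d\rceil$. An entry is denoted by $e=(i,j)$. A \emph{line} is a row or a column, and lines are indexed by $a\in[d]$. For a set $S$ of entries, $Z_S$ is the matrix equal to $Z$ on $S$ and to zero elsewhere. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_\infty$ is the largest absolute entry. For a positive definite $\Gamma$, we set $|x|_\Gamma^2=x^\top\Gamma^{-1}x$.

A tensor $\X=(X^l)_{l\in[q]}$ is a list of $m_1\times m_2$ matrices, and $\X_e=(X^l_e)_{l\in[q]}$. A link is a map $f=(f^y)_{y\in[p]}$ from $[-\gamma,\gamma]^q$ to the positive probability vectors. We put
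\[
\ell_y=-\log f^y,\qquad \kl(x,x')=\sum_yf^y(x)\log\frac{f^y(x)}{f^y(x')}.
\]
For sampling probabilities $\Pi=(\pi_e)$ with sum $n>0$, let
\[
\|\X\|_\Pi^2=\frac1n\sum_e\pi_e\|\X_e\|^2,\qquad
\KL_\Pi(\X,\X')=\frac1n\sum_e\pi_e\kl(\X_e,\X'_e).
\]
The letter $C$ denotes universal constants.

\section{Main results}

\subsection{One-bit matrix completion}\label{sec:bit}

Here $p=2$ and $q=1$. The parameter $\bar X$ may be random and satisfies $\|\bar X\|_\infty\le\gamma$. Given $\bar X$ and the latent factors introduced below, the answers $Y_e$ are independent, with
\[
\mathbb P(Y_e=y)=f^y(\bar X_e).
\]
We observe a set $\Omega$ and the answers $(Y_e)_{e\in\Omega}$. Each entry $e$ belongs to $\Omega$ with probability $\pi_e$, independently of the other entries, the parameter, the factors and the answers. The array $\Pi\in[0,1]^{m_1\times m_2}$ is \emph{arbitrary and unknown}, and $n=\sum_e\pi_e$ is the expected sample size. In particular, $\Omega$ may be any deterministic set.

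\begin{assumption}\label{H1}
On $[-\gamma,\gamma]^q$, the functions $\ell_y$ are convex and $L$-Lipschitz, and $\kl(x,x')\ge K\|x-x'\|^2$ for some $K>0$.
\end{assumption}

This follows from the condition on the binary link in \cite{KLMS}. The logit link satisfies it with $L=1$ and $K=e^{-\gamma}/8$. The next assumption concerns a random matrix $X$.

\begin{assumption}\label{H2}
One has $X_{ij}=\sum_{k=1}^r\lambda_ku_{ik}v_{jk}$, where the $\lambda_k>0$ are deterministic and $u_1,\dots,u_{m_1},v_1,\dots,v_{m_2}$ are independent random vectors in $\R^r$. For all $i,j$:
\begin{itemize}
\item[(a)] for each block $J=\{k:2^g<\lambda_k\le2^{g+1}\}$ with $g\in\mathbb Z$, almost surely $\sum_{k\in J}u_{ik}^2\le|J|$ and $\sum_{k\in J}v_{jk}^2\le|J|$;
\item[(b)] $\Cov(u_i)\succeq\sigma^2I_r$ and $\Cov(v_j)\succeq\sigma^2I_r$, where $\sigma>0$;
\item[(c)] $\E X_{ij}^2\le\gamma^2$.
\end{itemize}
\end{assumption}

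Condition (a) fixes the scale and implies $\sigma\le1$. It holds when all scores $u_{ik},v_{jk}$ lie in $[-1,1]$. Condition (c) is automatic when $\|X\|_\infty\le\gamma$. The factors need not be centered or identically distributed, and the strengths $\lambda_k$ may have very different sizes.

\begin{remark}
Take any $a_i,b_j\in[-1,1]^r$ and independent uniform sign vectors $\varepsilon_i,\varepsilon_j'$. Then
\[
u_i=(1-\sigma)a_i+\sigma\varepsilon_i,\qquad v_j=(1-\sigma)b_j+\sigma\varepsilon'_j
\]
satisfy (a) and (b), and $\Pi$ may be any function of all the $a_i$ and $b_j$. For instance, user $i$ may see only the items for which $\langle a_i,b_j\rangle$ is largest. More generally, the results apply conditionally on whatever information drives the sampling, provided \ref{H2} holds given that information.
\end{remark}

\paragraph{The norm.}
Fix a set $S$ of entries and a pilot matrix $Z$ with $\|Z\|_\infty\le\gamma$. Let $N_a$ be the number of entries of $S$ in line $a$. Let $D=\diag(1+N_a)_{a\in[d]}$, with row block $D_1$ and column block $D_2$. Define the block diagonal matrix $\Gamma=\Gamma_1\oplus\Gamma_2$ by
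\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_1&=D_1^{-1}+\gamma^{-2}D_1^{-1}Z_SZ_S^\top D_1^{-1},\\
\Gamma_2&=D_2^{-1}+\gamma^{-2}D_2^{-1}Z_S^\top Z_SD_2^{-1}.
\end{aligned}
\end{equation}
These are similarity matrices between rows and between columns. For a $d\times d$ matrix $G\succeq0$, let $[G]$ be its upper right $m_1\times m_2$ block, and set
\[
\alpha(G)=\max_aG_{aa},\qquad\beta(G)=\tr(\Gamma^{-1}G).
\]
With $\mathcal T=\{1,2,4,\dots,2^T\}$, define
\begin{equation}\label{eq:norm}
\|X\|_{S,Z}=\min\Big\{\sum_{t\in\mathcal T}\max\Big(t\alpha(G_t),\frac{\beta(G_t)}t\Big):\ G_t\succeq0,\ \sum_{t\in\mathcal T}[G_t]=X\Big\}.
\end{equation}
This is a norm. Minimizing $\alpha$ alone would give the max-norm, and minimizing $\beta$ alone would give a weighted nuclear norm. The sum over $t$ accommodates factors of different strengths.

\paragraph{The estimator.}
Give each entry an independent mark, uniform on $[0,1)$. Put $\theta_s=2^{s-T}/12$. Choose $3T$ disjoint intervals in $[0,1/2)$, three of length $\theta_s$ for each $s\in[T]$. Let the \emph{batches} $S_s,S_s',S_s''$ be the sets of observed entries whose marks fall in these three intervals. Write
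\[
\Phi_S(X)=\sum_{e\in S}\ell_{Y_e}(X_e),\qquad
\mathcal P=\{2^g\gamma:\ g=0,1,\dots,\lceil3\log_2(qd)\rceil\}.
\]
Start from $\hat X^{(0)}=0$, and for $s=1,\dots,T$ do the following.
\begin{enumerate}
\item Let $\Nn_s$ be the norm \eqref{eq:norm} with $S=S_s$ and $Z=\hat X^{(s-1)}$.
\item For each $\rho\in\mathcal P$, compute a feasible point $\hat X_\rho$ whose value is within $L\gamma$ of
\begin{equation}\label{eq:erm}
\min\{\Phi_{S_s'}(X):\ \Nn_s(X)\le\rho,\ \|X\|_\infty\le\gamma\}.
\end{equation}
\item Let $\hat X^{(s)}$ be a candidate $\hat X_\rho$ with the smallest value of $\Phi_{S''_s}$.
\end{enumerate}
Set $\hat X_e=\hat X^{(T)}_e$ for the entries with mark in $[1/2,1)$. The other entries of $\hat X$ come from a second run, with the two halves of $[0,1)$ exchanged. The procedure uses only the data, $f$ and $\gamma$.

\begin{theorem}\label{th:bit}
Assume \ref{H1}, and that $\bar X$ satisfies \ref{H2}. Then, for every $\Pi$,
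\[
\E\,\KL_\Pi(\bar X,\hat X)\le C\Big(\frac{L^2}{K\sigma^2}+\frac{L\gamma}\sigma\Big)\frac{rd}n .
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:pmain}.\end{proof}

\begin{corollary}\label{cor}
Under the same assumptions, put $B=L^2/(K\sigma)^2+L\gamma/(K\sigma)$. For every $\Pi$ and every $\pi_0>0$,
\[
\E\|\hat X-\bar X\|_\Pi^2\le CB\,\frac{rd}n,\qquad
\E\sum_{e:\,\pi_e\ge\pi_0}(\hat X_e-\bar X_e)^2\le CB\,\frac{rd}{\pi_0}.
\]
\end{corollary}
\begin{proof}Combine Theorem~\ref{th:bit} with the lower bound on $\kl$ in \ref{H1}.\end{proof}

If \ref{H2} fails, the same estimator still has the rate of the max-norm estimator of \cite{CZ}.

\begin{proposition}\label{pr:worst}
Assume \ref{H1} and $n\ge d$. For every $\Pi$ and every deterministic $\bar X$ of rank at most $r$ with $\|\bar X\|_\infty\le\gamma$,
\[
\E\,\KL_\Pi(\bar X,\hat X)\le C\Big(L\gamma\sqrt{\frac{rd}n}+\frac{L^2}K\frac dn\Big).
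\]
\end{proposition}
\begin{proof}See Section~\ref{sec:pother}.\end{proof}

\begin{remark}
The leading term of the bound in \cite{KLMS} is $\mu^2\nu(L^2/K)\,rd\log(d)/n$. There, each entry has at least $1/\mu$ times the uniform probability, and $\nu$ bounds the marginals. That bound is void as soon as one entry cannot be sampled. Theorem~\ref{th:bit} has $\sigma^{-2}$ in place of $\mu^2\nu\log d$. It does not contain the result of \cite{KLMS}, which holds for deterministic matrices. Some weighting of the loss is unavoidable here, since $\Pi$ may vanish on whole rows.
\end{remark}

\begin{remark}
In \cite{KLMS}, $n$ positions are drawn independently from a distribution $P$. Draw $N$ from the Poisson law with mean $n/2$, keep the first $N$ observations, and retain only the first answer at each entry. This gives our model with $\pi_e=1-\exp(-nP_e/2)\ge\min(nP_e,1)/3$. The event $N>n$ has probability at most $2/n$. On this event output zero, at a loss of at most $L\gamma$. Thus Theorem~\ref{th:bit} holds for the $P$-weighted loss whenever $\max_eP_e\le1/n$, that is, when no entry is expected to be drawn more than once.
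\end{remark}

\subsection{Minimax lower bounds for one-bit matrix completion}\label{sec:low}

Assumption \ref{H2} does not lower the statistical rate. The next bound holds for each sampling scheme separately. Let $n^*=\max_i\sum_j\pi_{ij}$.

\begin{theorem}\label{th:low}
Assume \ref{H1}. For every $\Pi$ and every $r\ge1$, there is a random $\bar X$ with $\|\bar X\|_\infty\le\gamma$, satisfying \ref{H2} with $\sigma=1$, such that every estimator $\tilde X$ obeys
\[
\E\|\tilde X-\bar X\|_\Pi^2\ge\frac12\min\Big\{\gamma^2,\frac r{4L^2(r+n^*)}\Big\}.
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:plow}.\end{proof}

Transposing if necessary, let $m_1\ge m_2$. If $n\ge rm_1$ and $n^*\le\nu n/m_1$, the bound is at least
\[
\frac12\min\Big\{\gamma^2,\frac{rd}{16\nu L^2n}\Big\}.
\]
For fixed $f$, $\gamma$, $\sigma$ and $\nu$, Corollary~\ref{cor} is therefore optimal up to a constant for every such scheme.

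\subsection{Extension to multi-class problems}\label{sec:multi}

Now $Y_e\in[p]$ has law $f(\bar\X_e)$, where $\bar\X$ has $q$ slices and $\|\bar\X\|_\infty\le\gamma$. The estimator is unchanged, except that Step 1 uses
\[
\Nn_s(\X)^2=\sum_{l=1}^q\|X^l\|^2_{S_s,Z^l},\qquad (Z^l)_{l\in[q]}=\hat\X^{(s-1)}.
\]
We also allow $\bar\X$ to be only close to a factor model $\X^\circ$. The independence conditions of Section~\ref{sec:bit} now refer to $\bar\X$ and the factors of $\X^\circ$.

\begin{theorem}\label{th:multi}
Assume \ref{H1}. Let each slice of $\X^\circ$ satisfy \ref{H2} with at most $r$ factors, and let $\mathcal E=\{\|\X^\circ\|_\infty\le\gamma\}$. Then, for every $\Pi$,
\[
\E\big[\one_{\mathcal E}\KL_\Pi(\bar\X,\hat\X)\big]\le
C\Big(\frac{L^2}{K\sigma^2}+\frac{L\gamma}\sigma\Big)\frac{qrd}n+CL^2\,\E\|\bar\X-\X^\circ\|_\Pi^2 .
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:pmain}.\end{proof}

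The slices may be dependent, and may for instance share their factors. The link need not factorize over the slices as it does in \cite{KLMS}, so the softmax link is covered. If the true parameter is a factor model $\X^\circ$ that is bounded by $\gamma$ only with high probability, one takes for $\bar\X$ its entrywise truncation. The two models generate the same data on $\mathcal E$.

\subsection{Real-valued observations}\label{sec:real}

Suppose now that the answers $Y_e\in[-\gamma,\gamma]$ are independent given the factors, with means $\bar X_e$. The answers can then serve as their own pilot. Take $q=1$, $\ell_y(x)=(y-x)^2$ and $L=4\gamma$. In each of the two runs, perform only stage $s=T$, with $Z=Y_{S_T}$.

\begin{theorem}\label{th:real}
If $\bar X$ satisfies \ref{H2}, then for every $\Pi$,
\[
\E\|\hat X-\bar X\|_\Pi^2\le C\gamma^2\frac{rd}{\sigma n}.
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:pother}.\end{proof}

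This improves on the rate $\gamma^2\sqrt{rd/n}$ as soon as $\sigma\gg\sqrt{rd/n}$. So the perturbation only has to exceed the order of the unavoidable estimation error. We do not claim that the dependence on $\sigma$ is optimal, here or in Theorem~\ref{th:bit}.

\section{Implementation}\label{sec:impl}

Problem \eqref{eq:erm} minimizes the convex Lipschitz function $\Phi_{S_s'}(\sum_t[G_t])$ over $(G_t,\rho_t)_{t\in\mathcal T}$, subject to
\begin{gather*}
G_t\succeq0,\qquad (G_t)_{aa}\le\rho_t/t,\qquad\tr(\Gamma^{-1}G_t)\le t\rho_t,\\
\sum_t\rho_t\le\rho,\qquad\Big\|\sum_t[G_t]\Big\|_\infty\le\gamma .
\end{gather*}
For $q>1$ there is one such family for each slice, and the constraint on the radii becomes $\sum_l(\sum_t\rho_t^l)^2\le\rho^2$.

We have $\Gamma^{-1}\preceq D\preceq dI$. The feasible set therefore contains a ball of radius $\gamma/\mathrm{poly}(q,d)$, centered at a point where each $G_t$ is a small multiple of the identity. It is contained in a ball of radius $\gamma\,\mathrm{poly}(q,d)$. The ellipsoid method thus reaches accuracy $L\gamma$ with $\mathrm{poly}(q,d)$ operations and evaluations of the $\ell_y$ and their subgradients \cite{GLS}. The estimator solves $O(\log^2(qd))$ such problems. This is a complexity guarantee only: we have not developed a large-scale solver, and we report no experiments.

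\section{Proofs of main results}\label{sec:proofs}

We use three standard facts.
\begin{itemize}
\item[(F1)] \emph{Sudakov--Fernique inequality} \cite{Ver}. If two centered Gaussian processes satisfy $\E(A_x-A_{x'})^2\le\E(B_x-B_{x'})^2$ for all $x,x'$, then $\E\sup A_x\le\E\sup B_x$.
\item[(F2)] \emph{Gaussian Poincar\'e inequality} \cite{BLM}. An $R$-Lipschitz function of a standard Gaussian vector has variance at most $R^2$.
\item[(F3)] \emph{Contraction with an offset} \cite{MZ}. If $\psi$ is $R$-Lipschitz and the $\varepsilon_j$ are independent signs, then for any functions $A$ and $w_j$,
\[
\E\sup_x\Big\{A(x)+\sum_j\varepsilon_j\psi(w_j(x))\Big\}\le\E\sup_x\Big\{A(x)+R\sum_j\varepsilon_jw_j(x)\Big\}.
\]
\end{itemize}
Under \ref{H1} we also have
\begin{equation}\label{eq:klup}
\kl(x,x')\le\tfrac12L^2\|x-x'\|^2,\qquad\text{and hence}\qquad K\le L^2/2 .
\end{equation}
Indeed, let $Y\sim f(x)$ and $W=\ell_Y(x')-\ell_Y(x)$. Then $|W|\le L\|x-x'\|$, and Hoeffding's lemma gives $1=\E\exp(-W)\le\exp(-\E W+L^2\|x-x'\|^2/2)$.

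\subsection{Proof of Theorems \ref{th:bit} and \ref{th:multi}}\label{sec:pmain}

\begin{proof}
Theorem~\ref{th:bit} is the case $q=1$, $\X^\circ=\bar\X$ of Theorem~\ref{th:multi}, so we prove the latter. Consider the run that uses the marks in $[0,1/2)$. Let $\mathcal R_s$ be the set of all entries, observed or not, that lie in no batch of stages $1,\dots,s$. For $0\le s\le T$, define
\begin{equation}\label{eq:Ks}
\mathcal K_s=\theta_s\,\E\Big[\one_{\mathcal E}\sum_{e\in\mathcal R_s}\pi_e\kl(\bar\X_e,\hat\X^{(s)}_e)\Big],\qquad
\Delta^2=n\,\E\|\bar\X-\X^\circ\|_\Pi^2 .
\end{equation}

Reveal the batches and their answers in the order $S_1,S_1',S_1'',S_2,\dots$. The \emph{past} of a batch consists of $\bar\X$, the factors, and the earlier batches with their answers. Given its past, a batch of stage $s$ contains the unused entries independently, with probabilities
\begin{equation}\label{eq:batch}
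\frac{\theta_s\pi_e}{1-\Theta\pi_e}\in[\theta_s\pi_e,\,2\theta_s\pi_e].
\end{equation}
Here $\Theta\le1/2$ is the total length of the earlier intervals. The answers at the unused entries keep their original independent laws.

Since $\theta_s=2\theta_{s-1}$, \eqref{eq:batch} and \ref{H1} give
\[
\E\Big[\one_{\mathcal E}\sum_{e\in S_s}\|\hat\X^{(s-1)}_e-\X_e^\circ\|^2\Big]\le\frac{8\mathcal K_{s-1}}K+2\Delta^2 .
\]
The set $S_s$ is independent of the factors, so Lemma~\ref{lem:iv} applies to each slice conditionally on $S_s$. That lemma holds simultaneously for all pilots, so the dependence of $\hat\X^{(s-1)}$ on the factors causes no difficulty. Using also $(|X^{\circ l}_e|-\gamma)_+\le|X^{\circ l}_e-\bar X^l_e|$, we obtain
\[
\E\big[\one_{\mathcal E}\Nn_s(\X^\circ)^2\big]\le\frac{Cr}{\sigma^2}\Big(\frac{\mathcal K_{s-1}}K+\Delta^2+\gamma^2qrd\Big).
\]
Insert this in Lemma~\ref{lem:stage}, and write $A=qrd$. Then
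\[
\mathcal K_s\le\frac{CL\sqrt A}\sigma\Big(\sqrt{\frac{\mathcal K_{s-1}}K}+\Delta+\gamma\sqrt A\Big)+CL^2\Delta^2+C\Big(\frac{L^2}K+L\gamma\Big)A .
\]
By the inequality $xy\le(x^2+y^2)/2$, together with $\sigma\le1$ and $K\le L^2/2$,
\[
\mathcal K_s\le\tfrac12\mathcal K_{s-1}+C\mathcal B,\qquad
\mathcal B=\Big(\frac{L^2}{K\sigma^2}+\frac{L\gamma}\sigma\Big)A+L^2\Delta^2 .
\]
We have $\kl(\bar\X_e,0)\le L\gamma\sqrt q$ and $n\le4^T$, so $2^{-T}\mathcal K_0\le L\gamma\sqrt q\le\mathcal B$. Iterating gives $\mathcal K_T\le C\mathcal B$.

Finally, $\theta_T=1/12$ and $\mathcal R_T$ contains every entry with mark in $[1/2,1)$. Adding the same bound for the second run and dividing by $n$ proves the theorem.
\end{proof}

In the next three lemmas, $S$ is fixed and $\Gamma$ is given by \eqref{eq:Gamma}. Since $|Z_e|\le\gamma$,
\begin{equation}\label{eq:diag}
\Gamma^{-1}\preceq D,\qquad\Gamma_{aa}\le\frac2{1+N_a},\qquad G_{aa}\le\Gamma_{aa}\,\beta(G)\quad\text{for }G\succeq0 .
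\end{equation}
For the last inequality, write $G$ as a sum of matrices $xx^\top$ and use $x_a^2\le\Gamma_{aa}|x|_\Gamma^2$.

\begin{lemma}\label{lem:el}
For $G\succeq0$, one has $\|[G]\|_{S,Z}\le\sqrt{2\alpha(G)\beta(G)}$. For every matrix $X$, one has $\|X\|_{S,Z}\le d^3\|X\|_\infty$.
\end{lemma}

\begin{proof}
Let $G\ne0$. By \eqref{eq:diag}, $\alpha/2\le\beta\le\alpha\tr D\le\alpha d^2$. Some $t\in\mathcal T$ is therefore within a factor $\sqrt2$ of $\sqrt{\beta/\alpha}$. Taking $G_t=G$ and the other matrices zero in \eqref{eq:norm} gives the first claim.

The matrix with a single entry equal to $\pm1$ is $[xx^\top]$ for a vector $x$ with two nonzero coordinates, each equal to $\pm1$. Here $\alpha=1$ and $\beta\le2d$, so its norm is at most $2\sqrt d$. Summing over at most $d^2/4$ entries gives the second claim.
\end{proof}

The next lemma makes \eqref{eq:idea} precise. It shows that the true matrix has small norm whenever the pilot is accurate on $S$.

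\begin{lemma}\label{lem:iv}
Let $X$ satisfy \ref{H2}. There is a nonnegative function $\mathsf R$ of $S$ and the factors, with
\[
\E\,\mathsf R\le C\gamma^2rd+C\sum_{e\in S}\E(|X_e|-\gamma)_+^2,
\]
such that almost surely, for all $Z$ with $\|Z\|_\infty\le\gamma$,
\[
\|X\|_{S,Z}^2\le\frac{Cr}{\sigma^2}\Big(\sum_{e\in S}(Z_e-X_e)^2+\mathsf R\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the factors.}
Let $u^k=(u_{ik})_i$, $v^k=(v_{jk})_j$ and $z^k=(u^k,v^k)\in\R^d$. For a block $J$ as in \ref{H2}(a), put $G_J=\sum_{k\in J}\lambda_kz^k(z^k)^\top$. Then $X=\sum_J[G_J]$, and
\[
\alpha(G_J)\le2^{g+1}|J|,\qquad\beta(G_J)\le2^{-g}\sum_{k\in J}\lambda_k^2|z^k|_\Gamma^2 .
\]
Lemma~\ref{lem:el}, the triangle inequality and the Cauchy--Schwarz inequality over the blocks give
\begin{equation}\label{eq:fac}
\|X\|_{S,Z}^2\le4r\sum_{k=1}^r\big(|\lambda_ku^k|_{\Gamma_1}^2+|\lambda_kv^k|_{\Gamma_2}^2\big).
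\end{equation}
We bound the terms in $u^k$. The terms in $v^k$ are treated by exchanging rows and columns.

\emph{Step 2: instruments.}
We have $\Gamma_1=MM^\top$ with $M=[\,D_1^{-1/2},\ \gamma^{-1}D_1^{-1}Z_S\,]$, so $|Mw|_{\Gamma_1}\le\|w\|$ for every $w$. Hence, for all $x\in\R^{m_1}$ and $h\in\R^{m_2}$,
\begin{equation}\label{eq:var}
|x|_{\Gamma_1}^2\le\|D_1^{-1/2}(D_1x-Z_Sh)\|^2+\gamma^2\|h\|^2 .
\end{equation}
Let $h_j=\Cov(v_j)^{-1}(v_j-\E v_j)$ and $\Lambda=\diag(\lambda_k)$. Then $\E h_jv_j^\top=I$, and
\begin{equation}\label{eq:inst}
\E[X_{ij}h_j\mid u_i]=\Lambda u_i,\qquad\E h_jh_j^\top\preceq\sigma^{-2}I,\qquad\E\|h_j\|^2\le r/\sigma^2 .
\end{equation}
Testing against unit vectors shows that, for any square integrable $\chi$,
\begin{equation}\label{eq:bessel}
\|\E[\chi h_j\mid u_i]\|^2\le\sigma^{-2}\E[\chi^2\mid u_i].
\end{equation}
Apply \eqref{eq:var} with $x=\lambda_ku^k$ and $h=(h_{jk})_j$, and sum over $k$. Writing $j\sim i$ for $(i,j)\in S$, we get
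\begin{equation}\label{eq:res}
\sum_k|\lambda_ku^k|_{\Gamma_1}^2\le\sum_i\frac{\|b_i\|^2}{1+N_i}+\gamma^2\sum_j\|h_j\|^2,
\end{equation}
where $b_i=\Lambda u_i+\sum_{j\sim i}(\Lambda u_i-Z_{ij}h_j)$.

Let $\tilde X_{ij}$ be $X_{ij}$ truncated to $[-\gamma,\gamma]$. Put $\mu_{ij}=\E[\tilde X_{ij}h_j\mid u_i]$ and $\delta_{ij}=\tilde X_{ij}-Z_{ij}$. Then $b_i=\Lambda u_i+b_i^1+b_i^2+b_i^3$, where
\[
b_i^1=\sum_{j\sim i}(\Lambda u_i-\mu_{ij}),\qquad
b_i^2=\sum_{j\sim i}(\mu_{ij}-\tilde X_{ij}h_j),\qquad
b_i^3=\sum_{j\sim i}\delta_{ij}h_j .
\]
Only $b_i^3$ depends on $Z$. The other terms satisfy
\begin{equation}\label{eq:three}
\begin{gathered}
\E\|\Lambda u_i\|^2\le\frac{\gamma^2}{\sigma^2},\qquad
\E\|b_i^1\|^2\le\frac{N_i}{\sigma^2}\sum_{j\sim i}\E(|X_{ij}|-\gamma)_+^2,\\
\E\|b_i^2\|^2\le\frac{N_i\gamma^2r}{\sigma^2}.
\end{gathered}
\end{equation}
The first two bounds follow from \eqref{eq:inst}, \eqref{eq:bessel} and \ref{H2}(c). The third holds because the summands of $b_i^2$ are independent and centered given $u_i$.

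\emph{Step 3: the pilot error.}
Let $g_j=\sigma h_j$ and $\psi(w)=\sup_{|\delta|\le2\gamma}(2\delta w-2\delta^2)$. The function $\psi$ is $4\gamma$-Lipschitz, and $0\le\psi(w)\le w^2/2$. Since $|\delta_{ij}|\le2\gamma$,
\begin{equation}\label{eq:b3}
\frac{\sigma^2\|b_i^3\|^2}{1+N_i}
=\sup_{x\in\R^r}\Big\{2\sum_{j\sim i}\delta_{ij}\langle x,g_j\rangle-(1+N_i)\|x\|^2\Big\}
\le2\sum_{j\sim i}\delta_{ij}^2+R_i,
\end{equation}
where
\[
R_i=\sup_x\Big\{\sum_{j\sim i}\psi(\langle x,g_j\rangle)-(1+N_i)\|x\|^2\Big\}\ge0
\]
does not depend on $Z$. By \eqref{eq:inst}, $\E\psi(\langle x,g_j\rangle)\le\|x\|^2/2$. Centering the summands thus uses at most half of the quadratic term. Symmetrization and (F3) then give
\begin{align*}
\E R_i&\le2\,\E\sup_x\Big\{\sum_{j\sim i}\varepsilon_j\psi(\langle x,g_j\rangle)-\frac{1+N_i}4\|x\|^2\Big\}\\
&\le2\,\E\sup_x\Big\{4\gamma\Big\langle x,\sum_{j\sim i}\varepsilon_jg_j\Big\rangle-\frac{1+N_i}4\|x\|^2\Big\}\\
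&=\frac{32\gamma^2}{1+N_i}\sum_{j\sim i}\E\|g_j\|^2\ \le\ 32\gamma^2r .
\end{align*}
Let $\mathsf R$ be the sum of
\[
\sum_iR_i+\sigma^2\sum_i\frac{\|\Lambda u_i\|^2+\|b_i^1\|^2+\|b_i^2\|^2}{1+N_i}+\sigma^2\gamma^2\sum_j\|h_j\|^2
\]
and of its analogue for the columns. Since $|\delta_{ij}|\le|X_{ij}-Z_{ij}|$, the lemma follows from \eqref{eq:fac} and \eqref{eq:res}--\eqref{eq:b3}.
\end{proof}

We next bound the Gaussian width of the unit ball. The bound involves only the diagonal of $\Gamma$. This is why no spectral or connectivity condition on the sampling is needed.

\begin{lemma}\label{lem:width}
Let $S'$ be a set with $N'_a$ entries in line $a$. Let $\xi$ have independent standard Gaussian entries on $S'$ and zeros elsewhere. Then
\[
\E\sup_{\|X\|_{S,Z}\le1}\langle\xi,X\rangle^2\le CV^2,\qquad V^2=\sum_aN_a'\Gamma_{aa}.
\]
\end{lemma}

\begin{proof}
For $t\in\mathcal T$, let
\[
\mathcal G_t=\{G\succeq0:\alpha(G)\le1,\ \beta(G)\le t^2\},\qquad
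W_t=\frac1t\sup_{G\in\mathcal G_t}\langle\xi,[G]\rangle\ge0 .
\]
By \eqref{eq:norm}, the supremum in the lemma equals $\max_tW_t^2$. Steps 1 and 2 show that $\E W_t\le CV$ for each $t$.

\emph{Step 1: bounded Lipschitz features.}
Fix $G\in\mathcal G_t$. Put $y_a=\sqrt{G_{aa}}$ and $c_a=\sqrt{1+y_a^2}\le\sqrt2$. Let $\phi(w)=\E\sign(w+\zeta)$ with $\zeta$ standard Gaussian. Then $|\phi|\le1$, $\phi(0)=0$ and $\phi$ is $1$-Lipschitz.

Two centered jointly Gaussian variables with correlation $\varrho$ have signs with covariance $(2/\pi)\arcsin\varrho$. So, for $z\sim N(0,G)$, a row $i$ and a column $j$,
\[
[G]_{ij}=c_ic_j\sin\Big(\frac\pi2\,\E\,\phi(z_i)\phi(z_j)\Big).
\]
Expand the sine in its power series. With independent copies $z^1,z^2,\dots$ of $z$,
\begin{equation}\label{eq:kri}
[G]_{ij}=\sum_{m\ge1}\kappa_m\,\E\big[F_i^{(m)}F_j^{(m)}\big],\qquad
F_a^{(m)}=c_a\prod_{\tau=1}^m\phi(z_a^\tau),
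\end{equation}
where $|\kappa_m|\le(\pi/2)^m/m!$.

For integers $m\ge1$ and $\nu\ge0$, let $\Psi_{m,\nu}$ be the supremum of
\[
\Big|\sum_{(i,j)\in S'}\xi_{ij}F_i^{(m)}F_j^{(m)}\Big|
\]
over $G\in\mathcal G_t$ and over all vectors $z^1,\dots,z^m\in\R^d$ with $\sum_\tau|z^\tau|_\Gamma^2\le4^\nu mt^2$. Here $G$ enters only through $y$.

For the Gaussian vectors in \eqref{eq:kri}, $\E\sum_\tau|z^\tau|^2_\Gamma=m\beta(G)\le mt^2$. By Markov's inequality, the smallest admissible index equals $\nu$ with probability at most $4^{1-\nu}$. Therefore, for every $\xi$,
\begin{equation}\label{eq:peel}
tW_t\le\sum_{m\ge1}|\kappa_m|\sum_{\nu\ge0}4^{1-\nu}\Psi_{m,\nu}.
\end{equation}

\emph{Step 2: comparison with a linear process.}
Fix $m$ and $\nu$. Let $F$ and $\tilde F$ correspond to two admissible choices $(y,z^1,\dots,z^m)$ and $(\tilde y,\tilde z^1,\dots,\tilde z^m)$. We have $|F_a|,|\tilde F_a|\le\sqrt2$ and
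\[
|F_a-\tilde F_a|\le|y_a-\tilde y_a|+\sqrt2\sum_\tau|z_a^\tau-\tilde z_a^\tau|.
\]
It follows that
\begin{align*}
\sum_{(i,j)\in S'}(F_iF_j-\tilde F_i\tilde F_j)^2
&\le4\sum_aN_a'(F_a-\tilde F_a)^2\\
&\le12m\sum_aN_a'\Big[(y_a-\tilde y_a)^2+\sum_\tau(z_a^\tau-\tilde z_a^\tau)^2\Big].
\end{align*}
Let $\zeta^0,\dots,\zeta^m$ be independent with law $N(0,\diag(N_a'))$, so that $\E(\zeta^\tau)^\top\Gamma\zeta^\tau=V^2$. The process defining $\Psi_{m,\nu}$ is symmetric and vanishes at $z^1=0$. Removing the absolute value thus costs a factor $2$, and (F1) gives
\[
\E\Psi_{m,\nu}\le2\sqrt{12m}\,\Big(\E\sup_{G\in\mathcal G_t}\langle\zeta^0,y\rangle+\E\sup_{z^1,\dots,z^m}\sum_{\tau=1}^m\langle\zeta^\tau,z^\tau\rangle\Big).
\]
By the Cauchy--Schwarz inequality, the second expectation is at most $2^\nu mtV$. For the first, note that $y_a=\sqrt{\pi/2}\,\E|z_a|$ and $\E|z|_\Gamma\le t$ when $z\sim N(0,G)$. By homogeneity,
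\[
\sup_{G\in\mathcal G_t}\langle\zeta^0,y\rangle\le\sqrt{\pi/2}\;t\sup_{|x|_\Gamma\le1}\sum_a\zeta_a^0|x_a|.
\]
By (F1), the last supremum has mean at most $\E\sup_{|x|_\Gamma\le1}\langle\zeta^0,x\rangle\le V$. Thus $\E\Psi_{m,\nu}\le Cm^{3/2}2^\nu tV$. Both series in \eqref{eq:peel} converge, and $\E W_t\le CV$.

\emph{Step 3: the maximum over $t$.}
For $G\in\mathcal G_t$ we have $[G]_{ij}^2\le(G_{ii}^2+G_{jj}^2)/2$, and $G_{aa}\le\min(1,t^2\Gamma_{aa})$ by \eqref{eq:diag}. This bounds the Lipschitz constant of $W_t$ as a function of $\xi$, and (F2) gives
\[
\Var W_t\le\frac12\sum_aN'_a\min(t^{-2},t^2\Gamma_{aa}^2).
\]
Split the sum over $t\in\mathcal T$ at $t^2=1/\Gamma_{aa}$. Each part is a geometric series, so $\sum_t\min(t^{-2},t^2\Gamma_{aa}^2)\le8\Gamma_{aa}/3$. Consequently
\[
\E\max_tW_t^2\le2\max_t(\E W_t)^2+2\sum_t\Var W_t\le CV^2.\qedhere
\]
\end{proof}

It remains to analyze one stage of the procedure.

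\begin{lemma}\label{lem:stage}
Assume \ref{H1}. With the notation \eqref{eq:Ks}, for each $s\in[T]$,
\[
\mathcal K_s\le CL\sqrt{qd}\,\big(\E[\one_{\mathcal E}\Nn_s(\X^\circ)^2]\big)^{1/2}+CL^2\Delta^2+C\Big(\frac{L^2}K+L\gamma\Big)qd .
\]
This does not require \ref{H2}. It holds for any pilot bounded by $\gamma$ that is determined by the past of $S_s'$.
\end{lemma}

\begin{proof}
Write $S,S',S''$ for the three batches of stage $s$. Let $w_e,w_e',w_e''$ be their inclusion probabilities, each given its own past. By \eqref{eq:batch},
\begin{equation}\label{eq:w}
w_e'\le2w_e,\qquad w'_e\le\pi_e,\qquad\theta_s\pi_e\one_{\{e\in\mathcal R_s\}}\le w_e''\le2w_e'.
\end{equation}
We work on $\mathcal E$, which belongs to every past. By Lemma~\ref{lem:el}, there is a smallest $\rho^*\in\mathcal P$ with $\rho^*\ge\Nn_s(\X^\circ)$. It satisfies $\rho^*\le2\Nn_s(\X^\circ)+\gamma$, and it is determined by the past of $S'$.

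\emph{Step 1: fitting.}
Let $\E'$ denote expectation given the past of $S'$. Let $\mathcal C$ be the feasible set of \eqref{eq:erm} at $\rho=\rho^*$, and put $\Xi(\X)=\E'\Phi_{S'}(\X)-\Phi_{S'}(\X)$. Since $\X^\circ\in\mathcal C$,
\[
\sum_ew_e'\kl(\bar\X_e,\hat\X_{\rho^*,e})\le\sum_ew'_e\kl(\bar\X_e,\X_e^\circ)+L\gamma+\sup_{\mathcal C}\Xi-\Xi(\X^\circ).
\]
The last term has conditional mean zero.

The process $\Xi$ is a sum of independent centered terms, one for each entry. Symmetrize it with Gaussian multipliers, and then apply (F1) conditionally on $S'$ and its answers. Since the $\ell_y$ are $L$-Lipschitz,
\[
\E'\sup_{\mathcal C}\Xi\le\sqrt{2\pi}\,L\,\E'\sup_{\X\in\mathcal C}\sum_{l=1}^q\langle\xi^l,X^l\rangle,
\]
where the $\xi^l$ are independent standard Gaussian matrices supported on $S'$. The Cauchy--Schwarz inequality over $l$, Lemma~\ref{lem:width} and \eqref{eq:diag} bound the right side by
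\[
CL\rho^*\sqrt{qQ},\qquad Q=\sum_a\frac{\E'N_a'}{1+N_a}.
\]
Let $\bar N_a$ be the sum of the $w_e$ over line $a$. Then $\E'N_a'\le2\bar N_a$ by \eqref{eq:w}. Given the past of $S$, the count $N_a$ is a sum of independent Bernoulli variables with mean $\bar N_a$. So, conditionally on that past,
\[
\bar N_a\,\E\frac1{1+N_a}=\bar N_a\int_0^1\E\,x^{N_a}\,dx\le\bar N_a\int_0^1\exp\big(-\bar N_a(1-x)\big)\,dx\le1 .
\]
Hence $\E Q\le2d$. By \eqref{eq:klup} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:fit}
\E\Big[\one_{\mathcal E}\sum_ew_e'\kl(\bar\X_e,\hat\X_{\rho^*,e})\Big]
\le L^2\Delta^2+CL\sqrt{qd}\,\Big(\big(\E[\one_{\mathcal E}\Nn_s(\X^\circ)^2]\big)^{1/2}+\gamma\Big).
\end{equation}

\emph{Step 2: selection.}
Let $\E''$ denote expectation given the past of $S''$. For $\rho\in\mathcal P$, put
\[
U_e=\one_{\{e\in S''\}}\big(\ell_{Y_e}(\hat\X_{\rho,e})-\ell_{Y_e}(\bar\X_e)\big),\qquad
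\hat H(\rho)=\sum_eU_e,
\]
and $H(\rho)=\E''\hat H(\rho)=\sum_ew_e''\kl(\bar\X_e,\hat\X_{\rho,e})$. By \ref{H1},
\[
|U_e|\le2L\gamma\sqrt q,\qquad\E''U_e^2\le\frac{L^2}K\,\E''U_e .
\]
Take $1/\eta=2L\gamma\sqrt q+2L^2/K$. Since $\exp(-x)\le1-x+x^2$ for $|x|\le1$, we get $\E''\exp(-\eta U_e)\le\exp(-\eta\,\E''U_e/2)$. By independence, $\E''\exp\{\eta(H(\rho)/2-\hat H(\rho))\}\le1$. Summing over $\rho$ and using Jensen's inequality gives
\[
\E''\max_{\rho\in\mathcal P}\{H(\rho)/2-\hat H(\rho)\}\le\eta^{-1}\log|\mathcal P|.
\]
The selected radius $\hat\rho$ minimizes $\hat H$, and $\log|\mathcal P|\le C\sqrt q\,d$. Therefore
\[
\E''H(\hat\rho)\le2H(\rho^*)+C\Big(\frac{L^2}K+L\gamma\Big)qd .
\]
By \eqref{eq:w}, $\mathcal K_s\le\E[\one_{\mathcal E}H(\hat\rho)]$, and $\E[\one_{\mathcal E}H(\rho^*)]$ is at most twice the left side of \eqref{eq:fit}. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pr:worst} and Theorem \ref{th:real}}\label{sec:pother}

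In both proofs we apply Lemma~\ref{lem:stage} with $s=T$, $q=1$ and $\X^\circ=\bar X$. Then $\Delta=0$ and $\mathcal E$ is certain. As before, $n$ times the risk is at most $12$ times the sum of the values of $\mathcal K_T$ for the two runs.

\begin{proof}[Proof of Proposition \ref{pr:worst}]
A matrix of rank at most $r$ with entries in $[-\gamma,\gamma]$ has max-norm at most $\gamma\sqrt r$ \cite{LMSS}. That is, $\bar X=[G]$ for some $G\succeq0$ with $\alpha(G)\le\gamma\sqrt r$. By \eqref{eq:diag}, $\beta(G)\le\alpha(G)(d+2|S_T|)$. Lemma~\ref{lem:el} gives
\[
\E\,\Nn_T(\bar X)^2\le2\gamma^2r(d+n)\le4\gamma^2rn .
\]
Since $d\le\sqrt{rdn}$, Lemma~\ref{lem:stage} yields $\mathcal K_T\le C(L\gamma\sqrt{rdn}+L^2d/K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:real}]
When $\X^\circ=\bar X$, the proof of Lemma~\ref{lem:stage} uses only two properties of the loss. It is $L$-Lipschitz, and its expected excess at $x$, denoted there by $\kl(\bar X_e,x)$, is at least $K(x-\bar X_e)^2$. For the square loss the expected excess is exactly $(x-\bar X_e)^2$. The lemma therefore holds with $L=4\gamma$ and $K=1$.

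Use \eqref{eq:fac} and \eqref{eq:res} with $X=\bar X$, $S=S_T$ and $Z=Y_S$. No truncation occurs, so $b_i^1=0$. Given $S$ and the factors, $b_i^3=\sum_{j\sim i}(\bar X_{ij}-Y_{ij})h_j$ has independent centered summands. Hence $\E[\|b_i^3\|^2\mid S]\le N_i\gamma^2r/\sigma^2$. Together with \eqref{eq:three} and the same bounds for the columns, this gives
\[
\E\,\Nn_T(\bar X)^2\le C\gamma^2r^2d/\sigma^2 .
\]
Lemma~\ref{lem:stage} yields $\mathcal K_T\le C\gamma^2rd/\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{th:low}}\label{sec:plow}

\begin{proof}
Let $t>0$ be given by $t^2=\min\{\gamma^2,r/(4L^2(r+n^*))\}$, and put $\lambda_k=t/\sqrt r$ for all $k$. Let the $u_{ik}$ be independent uniform signs. Independently for each column $j$, draw $k(j)$ uniformly in $[r]$ and a uniform sign $\varepsilon_j$. Let $v_j$ have the single nonzero coordinate $v_{j,k(j)}=\sqrt r\,\varepsilon_j$. Then \ref{H2} holds with $\sigma=1$, and $\bar X_{ij}=t\varepsilon_ju_{i,k(j)}\in\{-t,t\}$.

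Fix $(i,j)$. Condition on $\Omega$ and on all the scores except $u_{i,k(j)}$. The two equally likely values of this sign lead to different laws for only
\[
N=\#\{j':(i,j')\in\Omega,\ k(j')=k(j)\}
\]
of the observed answers, and $\E N\le1+n^*/r$. By \eqref{eq:klup}, the two laws of the data have Kullback--Leibler divergence at most $2NL^2t^2$. By Pinsker's inequality, their total variation distance is at most $Lt\sqrt N$.

Since $(x-t)^2+(x+t)^2\ge2t^2$ for every $x$, the conditional mean of $(\tilde X_{ij}-\bar X_{ij})^2$ is at least $t^2(1-Lt\sqrt N)$. Taking expectations,
\[
\E(\tilde X_{ij}-\bar X_{ij})^2\ge t^2\Big(1-Lt\sqrt{1+n^*/r}\Big)\ge t^2/2 .
\]
Averaging with the weights $\pi_{ij}/n$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABEV} J. Abernethy, F. Bach, T. Evgeniou and J.-P. Vert. A new approach to collaborative filtering: operator estimation with spectral regularization. \emph{J. Mach. Learn. Res.} 10, 2009.
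\bibitem{ADSS} A. Agarwal, M. Dahleh, D. Shah and D. Shen. Synthetic nearest neighbors: extending synthetic controls for matrix completion with missing not at random data. arXiv:2609.13586.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CZ} T. Cai and W.-X. Zhou. A max-norm constrained minimization approach to 1-bit matrix completion. \emph{J. Mach. Learn. Res.} 14, 2013.
\bibitem{CNXZ} X. Chen, X. Niu, G. Xu and J. Zhu. Noisy matrix completion under informative missingness. arXiv:2610.04859.
\bibitem{CG} Y. Cheng and R. Ge. Non-convex matrix completion against a semi-random adversary. \emph{COLT}, 2018.
\bibitem{DPBW} M. Davenport, Y. Plan, E. van den Berg and M. Wootters. 1-bit matrix completion. \emph{Inf. Inference} 3, 2014.
\bibitem{FNPPW} S. Foucart, D. Needell, R. Pathak, Y. Plan and M. Wootters. Weighted matrix completion from non-random, non-uniform sampling patterns. arXiv:1910.13986.
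\bibitem{FSSS} R. Foygel, R. Salakhutdinov, O. Shamir and N. Srebro. Learning with the weighted trace-norm under arbitrary sampling distributions. \emph{NIPS}, 2011.
\bibitem{GG} N. Gillis and F. Glineur. Low-rank matrix approximation with weights or missing data is NP-hard. \emph{SIAM J. Matrix Anal. Appl.} 32, 2011.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HMRW} M. Hardt, R. Meka, P. Raghavendra and B. Weitz. Computational limits for matrix completion. \emph{COLT}, 2014.
\bibitem{K14} O. Klopp. Noisy low-rank matrix completion with general sampling distribution. \emph{Bernoulli} 20, 2014.
\bibitem{K15} O. Klopp. Matrix completion by singular value thresholding: sharp bounds. arXiv:1502.00146.
\bibitem{KLMS} O. Klopp, J. Lafond, \'E. Moulines and J. Salmon. Adaptive multinomial matrix completion. arXiv:1408.6218.
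\bibitem{Kor} Y. Koren. Factorization meets the neighborhood: a multifaceted collaborative filtering model. \emph{KDD}, 2008.
\bibitem{Kri} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} 31, 1979.
\bibitem{Laf} J. Lafond. Low rank matrix completion with exponential family noise. arXiv:1502.06919.
\bibitem{LMSS} N. Linial, S. Mendelson, G. Schechtman and A. Shraibman. Complexity measures of sign matrices. \emph{Combinatorica} 27, 2007.
\bibitem{LW} D. Liu and H. Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.
\bibitem{MZ} R. Meir and T. Zhang. Generalization error bounds for Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.} 4, 2003.
\bibitem{NW} S. Negahban and M. Wainwright. Restricted strong convexity and weighted matrix completion: optimal bounds with noise. \emph{J. Mach. Learn. Res.} 13, 2012.
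\bibitem{Pat} A. Paterek. Improving regularized singular value decomposition for collaborative filtering. \emph{KDD Cup and Workshop}, 2007.
\bibitem{RYRD} N. Rao, H.-F. Yu, P. Ravikumar and I. Dhillon. Collaborative filtering with graph information: consistency and scalable methods. \emph{NIPS}, 2015.
\bibitem{ST} D. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.
\bibitem{SAJ} N. Srebro, N. Alon and T. Jaakkola. Generalization error bounds for collaborative prediction with low-rank matrices. \emph{NIPS}, 2004.
\bibitem{SS} N. Srebro and A. Shraibman. Rank, trace-norm and max-norm. \emph{COLT}, 2005.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
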